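\documentclass[twocolumn, prl, floatfix]{revtex4}

\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact results on universality in self-repairing site/bond networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analytically study networks whose sites (at rate $Q$) and bonds (at rate $1-Q$) are deleted unless the deletion disconnects them. For $Q>0$ these models were known only from simulations, which suggested three universal indices and a $Q$-dependent backbone dimension $D_B$. We prove three results, each for all $Q$. On the square lattice both the net-like and the tree-like phase exist, and long cycles are exponentially rare at late times. On two-dimensional lattices assembled from arbitrary two-terminal cells all four indices, including $D_B$, are exactly those of the pure bond model. On the Bethe lattice there is a single continuous transition with $Q$-independent indices. The indices on the plain square lattice remain undetermined.
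\end{abstract}
\maketitle

A porous solid cannot contain freely floating pieces, so its gradual destruction is not described by ordinary percolation \cite{grimmett}. The simplest model that respects this requirement is the self-repairing bond percolation (SRBP) of Ioselevich and Lyubshin \cite{srbp}: bonds are deleted at random, but a deletion that would disconnect the network is cancelled. A bond saved in this way lies on no cycle. The backbone is therefore that of ordinary bond percolation, and the process ends in a minimal spanning tree (MST) \cite{srbp,kruskal}. At a finite concentration the backbone vanishes, and the net-like phase gives way to a tree-like one. The transition is described by the correlation radius index $\nu_B$, the fractal and graph dimensions $D_B$ and $D_{\min}$ of the critical backbone, and the graph dimension $d_{\min}$ of the tree-like phase.

In \cite{il} the same authors simulated the SR(S/B)P family, in which a parameter $Q$ mixes deletions of sites with deletions of bonds. On the square lattice they observed a transition for each $Q$ studied, and conjectured that
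\begin{equation}
\nu_B=\nu^{\rm (perc)},\quad D_{\min}=D_{\min}^{\rm (perc)},\quad
d_{\min}=d_{\min}^{\rm (MST)}.
\label{conj}
\end{equation}
For $D_B$ they obtained $1.649(2)$ at $Q=1/2$ and $1.653(2)$ at $Q=1$, against $1.6432(8)$ at $Q=0$, and concluded that this index is not universal.

The percolation side of the comparison is now well understood. For sites of the triangular lattice $\nu=4/3$ \cite{sw} and $D_B=1.643333\ldots$ \cite{nqsz} are theorems, and convergence of square-lattice bond percolation to the same scaling limit is reported in \cite{openai}. (Our proofs use none of these results.) For $Q>0$, by contrast, we know of no analytical result. The difficulty is that a backbone site carrying a dangling end cannot be deleted, so the repair feeds back on the backbone in a nonlocal and non-monotone way. Even the existence of a transition is not automatic: in a related model, reinforcement of the backbone suppresses it \cite{bs}.

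In this paper we first prove that both phases exist on the square lattice for all $Q$. We then prove \eqref{conj}, together with $D_B=D_B^{\rm (perc)}$, for an infinite class of two-dimensional site/bond families. Finally, we determine the critical behavior of the whole family on the Bethe lattice.

We work in continuous time. The network is a finite connected graph with one indestructible vertex, the \emph{ground}. Every other site has a Poisson clock of rate $Q$, and every bond a clock of rate $1-Q$. When a clock rings, its element is deleted (a site together with its bonds), provided the remaining graph is connected. Up to a reparametrization of $Q$, this is the process of \cite{il} with the attacked elements drawn uniformly from the original lattice.

In an $L\times L$ sample the ground consists of the upper and lower bars, merged into one vertex. The backbone is the union of the self-avoiding paths from one bar to the other, so each such path counts as a cycle. We use time $t$ as the control parameter. On our two-dimensional lattices an untouched region always contains a removable element. The mean bond concentration thus has a bounded slope that stays away from zero on bounded time intervals, and it is an equivalent parameter. Below, $c$ and $C$ denote positive constants, and $f\asymp g$ means $cg\le f\le Cg$.

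We begin with the square lattice.

\smallskip
\noindent{\bf (I)} \emph{There are constants $0<t_1<t_2<\infty$, $c$ and $C$, independent of $Q\in[0,1]$ and $L$, with the following properties. For $t\le t_1$ each site belongs to the backbone with probability at least $1/2$. For $t\ge t_2$ the probability $\Pi_n$ that some self-avoiding path of $n$ non-ground sites, starting at a given site, is part of a cycle obeys}
\begin{equation}
\Pi_n\le Ce^{-cn}.
\label{decay}
\end{equation}
\emph{With probability tending to one as $L\to\infty$, there is no backbone at time $t_2$, and the chemical distances $\ell_t$ satisfy}
\begin{equation}
\ell_s(x,y)\le \ell_t(x,y)\le C(\ln L)^2\,\ell_s(x,y)
\label{frozen}
\end{equation}
\emph{for all $t\ge s\ge t_2$ and all sites $x,y$ present at time $t$.}
\smallskip

The bond concentration at $t_2$ is at least $e^{-2t_2}$, so the backbone disappears at a finite concentration. By \eqref{frozen}, $d_{\min}$ cannot depend on time beyond $t_2$.

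The first claim is elementary. The elements whose clocks have not rung form an independent site-bond percolation, with both probabilities at least $e^{-t}$, which is contained in the network. For small $t$ the usual Peierls estimate \cite{grimmett} joins a given site to the upper bar through the rows above it, and to the lower bar through the rows below it, each with probability at least $3/4$.

The obstacle to \eqref{decay} is that at $Q=1$ a cycle might be protected by a dangling end at every site. A straight stretch can indeed be protected, but a turn cannot. \emph{Let a cycle of length greater than four turn at a site $v$, and let all neighboring present sites within sup-distance $2$ of $v$ be bonded. Suppose that $v$ and the sites within two steps of it along the cycle are not ground. Then one of these five sites is removable.}

To see this, note that a site $z$ of the cycle is irremovable only if it has a \emph{hair}: a present neighbor that is connected to the rest of the cycle only through $z$. Let $v=(0,0)$, with cycle neighbors $u=(-1,0)$ and $w=(0,1)$.

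Suppose $v$ has a hair. By symmetry we may take it to be $(0,-1)$. Then $(-1,-1)$ is absent, since it would join this hair to $u$. Suppose $u$ also has a hair. It cannot be $(-1,1)$, which is adjacent to $w$, so it is $(-2,0)$. The cycle must then continue from $u$ to $u'=(-1,1)$, and $(-2,1)$ is absent, since it would join the second hair to $u'$. As the cycle is longer than four, it continues from $u'$ to $(-1,2)$. All present neighbors of $u'$ now lie on the cycle, so $u'$ is removable.

Let $Q\ge1/2$, put $T=31/Q$, and condition on the bond clocks. Call a site \emph{clean} if no bond with an end within sup-distance $2$ of it rings before $T$. Fix a self-avoiding path $\gamma$ of $n\ge5$ non-ground sites. Let $Z$ be the number of its sites that are not clean, and $k$ the number of its turns at least two steps from its ends. If $\gamma$ is part of a cycle at time $T$, it was so at all earlier times. We bound the probability of this in two stages.

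Consider first the interval $[0,1/Q]$. A clean site that rings before the other sites of its $3\times3$ block is deleted, because those sites are connected around it. This happens during the interval with probability at least $(1-e^{-9})/9>0.1$. At least $(n-Z)/9$ clean sites of $\gamma$ have equal coordinates modulo $3$, and hence disjoint blocks. So $\gamma$ survives this stage with probability at most $0.9^{(n-Z)/9}\le e^{-(n-Z)/90}$.

During $[1/Q,T]$, as long as $\gamma$ is part of a cycle, each clean turn supplies a removable site of $\gamma$, and one site serves at most five turns. So $\gamma$ is destroyed at a rate of at least $Q(k-Z)/5$. Altogether, the conditional probability that $\gamma$ is part of a cycle at time $T$ is at most
\begin{equation}
\exp(-n/90-6k+7Z).
\label{onepath}
\end{equation}

At most $100n$ bonds affect $Z$. Each rings before $T$ with probability at most $62(1-Q)$ and spoils at most $30$ sites. Hence there is an absolute $\epsilon\in(0,1/2)$ such that $\langle e^{7Z}\rangle\le e^{n/360}$ for $Q\ge1-\epsilon$. At each site a path either goes straight or turns in one of two ways, and $2e^{-6}<1/180$. Summing \eqref{onepath} over paths gives
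\[
\Pi_n\le 36\,e^{-n/90+n/360}(1+2e^{-6})^n\le 36\,e^{-n/360}.
\]
For $Q<1-\epsilon$ we use only that a bond on a cycle is deleted at its first ring. This gives $\Pi_n\le4\cdot3^{n-2}e^{-\epsilon t(n-1)}$. Thus \eqref{decay} holds for all $Q$ with $t_2=\max(62,\epsilon^{-1}\ln4)$.

By a union bound, with probability tending to one no cycle at time $t_2$ is longer than $m=C\ln L$. In particular there is no backbone. For \eqref{frozen} we use the decomposition into blocks (maximal subgraphs without a cut vertex), as was done non-rigorously for SRBP in \cite{srbp}. At time $s$ all self-avoiding paths from $x$ to $y$ cross the same blocks, and there are at most $\ell_s(x,y)$ of these. By Dirac's theorem \cite{dirac}, a 2-connected graph with a path of length $l$ has a cycle of length at least $\sqrt l$. A self-avoiding path therefore spends at most $m^2$ steps in each block. This applies to the shortest path at time $t$, and (I) is proved.

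We now turn to the critical indices. A \emph{cell} is any finite connected graph with two marked sites, its terminals, which may coincide if $Q>0$. Replace each bond of the square lattice by a copy of the cell. Join pairwise the terminals that meet at a lattice vertex, and call the resulting clique a \emph{junction}. Junctions on the bars are merged and include the ground.

Bonds inside junctions have no clocks and disappear only with their sites. All sites except the ground, including the terminals, and all bonds of the cells are attacked and repaired by the usual rule. At $Q=1$ no bond has a clock anyway, so we have unmodified self-repairing site percolation (SRSP) on the new lattice. If the cell is a single bond, $Q=0$ is SRBP on the square lattice. Like the family of \cite{il}, this one interpolates between SRBP and a pure site model.

When paths and backbones are measured, a junction counts as one node. Let $\tau$ be the time at which the backbone disappears. The indices are defined as follows. The spread between quantiles of $\tau$ scales as $L^{-1/\nu_B}$. Just before $\tau$, the mass of the backbone scales as $L^{D_B}$ and the shortest path between the bars as $L^{D_{\min}}$. In the tree-like phase, $\ell\propto R^{d_{\min}}$ for typical sites a distance $R$ apart.

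We need a \emph{reference process} for one cell. It uses the clocks of that cell, with the rest of the lattice replaced by a ground vertex tied to both terminals by bonds without clocks. A cell \emph{conducts} if its terminals are present and connected inside it. Let $\sigma$ be the time at which the reference cell stops conducting, and put $F(t)=\mathbb P(\sigma>t)$.

From any conducting state, some finite sequence of accepted deletions cuts the cell. Indeed, a bond on a path between the terminals is always removable, and so is a non-ground leaf of a spanning tree. Thus $\sigma$ is the absorption time of a finite Markov chain, and $F$ is analytic, with $F'(t)<0$ for $t>0$ and $F(\infty)=0$.

\smallskip
\noindent{\bf (II)} \emph{For every cell and every $Q$, the network can be coupled to SRBP on the square lattice, with a fraction $F(t)$ of bonds not yet attacked, so that at all times the two have the same cycles, the same backbone, and the same self-avoiding paths between surviving junctions. There is a single transition, at $F(t_c)=1/2$. The equalities \eqref{conj} hold, and moreover}
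\begin{equation}
D_B=D_B^{\rm (perc)}.
\label{db}
\end{equation}
Here an equality of indices means that a power law valid for bond percolation or the MST is valid for the network with the same exponent.
\smallskip

The times $\sigma_e$ of different cells $e$ are independent and identically distributed. Let $B_t$ be SRBP in which bond $e$ is attacked at time $\sigma_e$; repeated attacks are immaterial, since a bridge stays a bridge. Let $H_t$ be the graph whose vertices are the nonempty junctions of the actual network and whose edges are its conducting cells. It is connected, because the network is.

We prove two statements by induction over the rings:
(a) $H_t$ is obtained from $B_t$ by repeatedly deleting non-ground leaves;
(b) every cell on a cycle of $H_t$ has so far followed its reference process.
By (a), $H_t$ and $B_t$ have the same cycles. Consider a ring in a cell $e$. There are three cases.

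Suppose $e$ lies on a cycle of $H_t$. Each component of the network outside $e$ contains a site of one of the two junctions of $e$. These sites form two nonempty cliques, joined by the rest of the cycle. So the outside is connected and adjacent to both terminals, and it acts exactly as the ground of the reference process. The ring is accepted in both processes or in neither. The cell stops conducting precisely if the ring occurs at $\sigma_e$, and then $e$ leaves both $H_t$ and $B_t$. No junction is emptied.

Suppose $e$ is a bridge of $H_t$. It is then a bridge of $B_t$, which does not change. Let $J$ be the junction of $e$ on the side away from the ground. The terminal of $e$ in $J$ can reach the ground only through $e$, so the cell conducts as long as this terminal is present. The terminal can be deleted only if it is the last site of $J$, since any other site of $J$ would be cut off. Hence $H_t$ is unchanged or loses the leaf $J$.

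Suppose $e$ does not conduct. By (a) it is absent from $B_t$ or is a bridge there, so $B_t$ does not change. Every non-ground vertex of the connected graph $H_t$ contains a terminal of a conducting cell. So no junction is emptied, and $H_t$ does not change either.

This completes the induction. Deleting leaves changes neither the cycles nor the self-avoiding paths between the remaining vertices, which gives the coupling.

The cycles of $B_t$ are those of the bond percolation $\{e:\sigma_e>t\}$. Hence $F(\tau)$ is the ordinary percolation threshold of the sample, which tends to $1/2$ \cite{grimmett}. Since $F'(t_c)\ne0$, we get $\nu_B=\nu^{\rm (perc)}$. The mass of the backbone and the lengths of paths equal their percolation counterparts up to factors bounded in terms of the size of the cell. This gives $D_B$ and $D_{\min}$.

For $t>t_c$ the percolation is subcritical, and its cluster sizes have an exponential tail \cite{grimmett}. The proof of \eqref{frozen} then shows that distances in $B_t$ agree, within a factor $C(\ln L)^2$, with those in $B_\infty$, the MST for the weights $-\sigma_e$. Any two junctions both survive to time $t$ with probability at least $e^{-2t}$, so a law that holds for typical pairs also holds for typical surviving pairs. Thus $d_{\min}=d_{\min}^{\rm (MST)}$ throughout the tree-like phase, and (II) is proved.

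The coupling works over any base lattice, in any dimension. Some explicit thresholds are given in Table~\ref{table1}. For a one-bond cell any of the three clocks cuts it, so $F=e^{-(1+Q)t}$. A one-site cell gives the classical bond-to-site transformation \cite{fe}, and so solves SRSP on the checkerboard and kagome lattices. The cell may also be an arbitrarily large piece of the square lattice. Protection of backbone sites inside such a cell changes $F$, but none of the indices.

\begin{table}
\begin{tabular}{|c|c||c|c|}
\hline
base lattice & cell & $Q$ & $t_c$\\
\hline\hline
square & bond & any & $\ln2/(1+Q)$\\
\hline
square & site & $1$ & $\ln 2$\\
\hline
honeycomb & site & $1$ & $-\ln[1-2\sin(\pi/18)]$\\
\hline
\end{tabular}
\caption{Exact thresholds following from (II) and the known bond thresholds \cite{grimmett}. The last two rows are SRSP on the checkerboard and kagome lattices.}
\label{table1}
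\end{table}

In (II) the protection that matters for the backbone is decided within one cell. This is no longer so on the Bethe lattice, where a protecting dangling end may be arbitrarily large. Take a Cayley tree of coordination number $K+1\ge3$, centered on a bond, whose boundary is the ground. All other sites and all bonds are attacked, with no modification of the rule. Let $P_B(t)$ be the probability, in the limit of infinite depth, that the central bond lies on a path joining two boundary sites.

\smallskip
\noindent{\bf (III)} \emph{For every $K\ge2$ and $Q\in[0,1]$ this limit exists. There is a finite $t_c$ such that $P_B>0$ exactly for $t<t_c$. Near $t_c$,}
\begin{equation}
P_B\asymp(t_c-t)^2\quad(t<t_c),\qquad \Lambda\asymp|t-t_c|^{-1}.
\label{bethe}
\end{equation}
\emph{Here the chemical correlation length $\Lambda$ is the decay length of unbranched backbone chains for $t<t_c$, and that of the probability of reaching the boundary for $t>t_c$.}
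\smallskip

With the customary identification $R^2\propto\ell$, this means $\nu_B=1/2$ and backbone density index $\beta_B=2$ for all $Q$. On a tree one must use time rather than concentration, since at $Q=0$ all deletions stop at $t_c$.

We apply the usual recursion over branches \cite{fe} to entire histories. A \emph{branch} of depth $n+1$ consists of a top bond, tied to the ground at its upper end, a site $v$ at its lower end, and $K$ sub-branches of depth $n$ hanging from $v$. A branch of depth $0$ is one bond ending on the boundary. A branch is \emph{live} if a path leads through its top bond down to the boundary, \emph{gone} if the top bond is absent, and \emph{dangling} otherwise. It \emph{dies} when it ceases to be live. Let $u_n(t)$ be the probability that it is live.

While the top bond is present, $v$ is grounded, so the sub-branches evolve as independent branches. We let these independent processes run for all times. A ring of the top bond is accepted if and only if some sub-branch is live. A ring of $v$ is accepted if and only if no sub-branch is dangling.

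Let $S$ be the event that neither has happened by time $t$, and let $N$ be the number of sub-branches live at $t$. Then $u_{n+1}=\mathbb P(S,N\ge1)$. If the first sub-branch is live at $t$, it was live at all earlier times. In that case $S$ reduces to an event $S'$ that does not depend on this sub-branch, with
\begin{equation}
A_n(t)\equiv\mathbb P(S')=\Big\langle e^{-(1-Q)t-Q\int_0^t\chi(s)\,ds}\Big\rangle .
\label{A}
\end{equation}
Here $\chi(s)$ is the indicator that none of the other $K-1$ sub-branches is dangling at time $s$.

We have $\langle N1_S\rangle=KA_nu_n$ and $(N-1)_+\le\binom N2$. Also, $S$ holds if the two top clocks, of total rate one, are silent. Therefore
\begin{equation}
e^{-t}u_n^2\le KA_nu_n-u_{n+1}\le\tbinom K2u_n^2 .
\label{quad}
\end{equation}
The same bounds hold for $\mathbb P(S,N\ge2)$. Let $N'$ count the live sub-branches other than the first, and put $\lambda_n=K\,\mathbb P(S',N'=0)$. Then
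\begin{equation}
e^{-t}u_n\le u_{n+1}/u_n-\lambda_n\le\tbinom K2u_n .
\label{lambda}
\end{equation}

The recursion is not monotone, and the main task is to prove that it converges. We use the following inequality. Suppose that each sub-branch is \emph{marked} on an event of probability $y>0$ that depends only on its own clocks and implies that it is live at $t$. Let $M$ be the number of marked sub-branches. Then
\begin{equation}
\frac{\mathbb P(S,M\ge1)}{y}\ge\frac{u_{n+1}}{u_n}+\frac{e^{-t}}{K}(u_n-y).
\label{concave}
\end{equation}
Indeed, let $M'\le N'$ count the marks other than the first. By symmetry the two ratios equal $K\langle1_{S'}/(1+M')\rangle$ and $K\langle1_{S'}/(1+N')\rangle$. The quantities averaged differ by at least $K^{-2}$ when the top clocks are silent and the second sub-branch is live but unmarked. This event has probability $e^{-t}(u_n-y)$, which gives \eqref{concave}.

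Now run the branches of depths $n$ and $n+1$ with the same clocks. Let $d_n(t)$ be the probability that their states differ at time $t$, and $y_n(t)$ the probability that both are live. Put $\delta_n(t)=\int_0^td_n(s)\,ds$. Fix $T$, let $t\le T$, and let constants depend on $T$ and $K$.

One level up, the two versions of $S$ can differ only if a top clock rings while some sub-branch has different states in the two versions. This has probability at most $K\delta_n$. Hence
\begin{equation}
d_{n+1}\le K\delta_n+(u_{n+1}-y_{n+1})+(u_{n+2}-y_{n+1}).
\label{dn}
\end{equation}

Mark the sub-branches that are live in both versions. A marked sub-branch causes no disagreement up to time $t$. So the probability that $M\ge1$ and the two versions of $S$ differ is at most $K^2y_n\delta_n$. Applying \eqref{concave} to either version ($j=0,1$), we get
\[
\frac{y_{n+1}}{y_n}+K^2\delta_n\ge\frac{u_{n+j+1}}{u_{n+j}}+\frac{e^{-T}}{K}(u_{n+j}-y_n).
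\]
Since $y_{n+1}/y_n\ge e^{-T}$ and $u_{n+j+1}/u_{n+j}\le K$, taking logarithms gives
\[
c\,(u_{n+j}-y_n)\le\ln\frac{y_{n+1}}{u_{n+j+1}}-\ln\frac{y_n}{u_{n+j}}+C\delta_n .
\]
On summation over $n$ the logarithms telescope. Their sum is at most $2T$, because $y_n\le u_{n+j}$ and $y_0\ge e^{-2T}$. Together with \eqref{dn} this yields
\[
\sum_{n<m}d_n(t)\le C+C\int_0^t\sum_{n<m}d_n(s)\,ds,
\]
with $C$ independent of $m$. By Gronwall's inequality, $\sum_nd_n(t)$ is bounded on $[0,T]$. Since $|u_{n+1}-u_n|\le d_n$ and $|A_{n+1}-A_n|\le K\delta_n$, the limits $u(t)$ and $A(t)$ exist for every $t$.

If $u>0$, dividing \eqref{quad} by $u_n$ and passing to the limit gives
\begin{equation}
e^{-t}u\le KA(t)-1\le\tbinom K2u .
\label{state}
\end{equation}
If $u=0$, then \eqref{quad} gives $u_{n+1}/u_n\to KA$, which forces $KA\le1$. Thus $u>0$ if and only if $KA>1$.

Next we show that $A$ decreases with nonzero slope. Let $t_0=\ln(3/2)$. The bound $u_{n+1}\ge e^{-t}[1-(1-u_n)^K]$ shows inductively that $u_n\ge1/2$ for $t\le t_0$. A branch is gone at $t_0$ if a top clock rings before $t_0$ and all its sub-branches are live at $t_0$. So at any time a branch is non-dangling with probability at least $2^{-K}/3$, and $\langle\chi\rangle\ge c$. Differentiating \eqref{A}, we find
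\begin{equation}
ce^{-t}\le-A_n'(t)\le1 .
\label{slope}
\end{equation}
Since $A(0)=1$, the equation $KA(t_c)=1$ has at most one root. For $Q<1$ it has one, because $A\le e^{-(1-Q)t}$.

For $Q=1$ we must exclude protection that lasts forever. Suppose there is no root, so that $u>0$ at all times. Apply \eqref{concave} at a time $s$, marking the sub-branches live at a time $s'>s$. A top clock rings in $(s,s']$ with probability at most $s'-s$, so the left side of \eqref{concave} is at most $u_{n+1}(s')/u_n(s')+K(s'-s)$. In the limit $u(s)-u(s')\le K^2e^{s}(s'-s)$, so $u$ is continuous.

Fix $t$, put $\eta=e^{-t}u(t)/2$, and choose $0=s_0<\dots<s_m=t$ with $K^2[u(s_i)-u(s_{i+1})]\le\eta$. Consider chains of $j$ successively nested branches, starting from a given one, that all dangle at $t$ and all died in $(s_i,s_{i+1}]$. Each member was live at $s_i$ and had no live sub-branch at $s_{i+1}$. Adding a member on top therefore multiplies the expected number of chains by at most
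\[
\lambda_n(s_i)+K^2[u_n(s_i)-u_n(s_{i+1})].
\]
By \eqref{lambda}, the upper limit of this factor as $n\to\infty$ is at most $1-\eta$.

Let $h_i(k)$ be the upper limit of the probability that a branch died by time $s_i$ and is, at time $t$, a dangling tree of height at least $k$. Death times do not increase down a dangling tree. So along a descending path either the first $j$ branches form a chain as above, or one of them died by $s_i$. Hence
\[
h_{i+1}(k+j)\le(1-\eta)^{j-1}+K^{j}h_i(k),\qquad h_0=0 .
\]
By induction on $i$, $h_m(k)\to0$ as $k\to\infty$.

A dangling tree of height less than $k$ is eaten away, leaf by leaf, in a mean time of at most $K^k$. The limiting probability $g(s)$ of dangling at time $s$ therefore satisfies $\limsup_{s\to\infty}g(s)\le u(t)-u(\infty)$. As $t$ is arbitrary, $g(s)\to0$. But \eqref{A} gives $A(s+r)\le e^{-r}+K\int_s^{s+r}g$ for every $r$, so $A\to0$. This contradiction shows that $t_c<\infty$ at $Q=1$ too.

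It remains to read off the indices. By \eqref{state} and \eqref{slope}, $u\asymp t_c-t$. The two halves of the Cayley tree evolve as branches, sharing only the clock of the central bond, until one of them dies. Hence $P_B=e^{(1-Q)t}u^2$, which is the first law in \eqref{bethe}.

For $t>t_c$ we have $u_{n+1}/u_n\to KA$, so $\Lambda^{-1}=-\ln(KA)\asymp t-t_c$. For $t<t_c$, a live branch continues for $m$ steps without forking with probability $\lambda_{n-1}\cdots\lambda_{n-m}u_{n-m}/u_n$. By \eqref{lambda}, $\Lambda^{-1}\asymp u\asymp t_c-t$. This proves (III).

The repair does act on this transition. Sub-branches dangle with positive probability, so for $Q>0$ we have $A(t)>e^{-t}$. The threshold $t_c$ then exceeds the value $\ln K$ found without repair, while the indices stay the same.

In conclusion, the two phases observed in \cite{il} exist on the square lattice for every $Q$. The conjecture \eqref{conj} holds on all lattices of two-terminal cells, and there the universality is complete, since it includes $D_B$. On the Bethe lattice the indices are likewise independent of $Q$. Thus the nonlocal constraint and the mixing of sites with bonds do not by themselves produce non-universality.

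For the plain square lattice with $Q>0$ we have not shown that the two phases meet at a single point, and we have not determined the indices. Our results therefore do not refute the drift of $D_B$ by about $0.01$ reported in \cite{il}. They lead us to conjecture that it is a correction to scaling, and that \eqref{db} holds on that lattice as well.

\end{document}
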